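\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\DeclareMathOperator{\Dyn}{Dyn}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}

\title[Non-log liftable log del Pezzo surfaces via residues]{Non-log liftable log del Pezzo surfaces via residues of logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Log del Pezzo surfaces; Witt vectors; Logarithmic forms.}
\subjclass[2020]{Primary 14J26; Secondary 14D15, 14G17}

\begin{document}

\begin{abstract}
We reprove Nagaoka's classification of non-log liftable log del Pezzo surfaces of rank one in characteristic five, without using any classification of log del Pezzo surfaces. A residue argument shows that in characteristic at least five every failure of log liftability comes from a single surface. The proof also shows that one Dynkin type, $[2,3,2^2]+[3,2^5]$, must be added to Nagaoka's list.
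\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lacini \cite{Lac} extended the method of Keel and M\textsuperscript{c}Kernan \cite{KM} to classify log del Pezzo surfaces of rank one over an algebraically closed field $k$ of characteristic $p\geq5$. Nagaoka \cite{Nag} refined this classification and extracted from it the surfaces which are not log liftable over the Witt ring $W(k)$ when $p=5$. His list is the starting point of the recent paper \cite{LNS}.

The only proof of Nagaoka's theorem known to us thus passes through the long case analysis of \cite{Lac}, which has since been re-examined in \cite{Nag2}. The independent classification of Palka and Pe{\l}ka \cite{PP1,PP2} covers surfaces of height at most three and surfaces having a descendant with elliptic boundary.

We give a direct proof, which also corrects the statement.

\begin{thm}[{cf.\ \cite[Theorem 1.2]{Nag}}]\label{thm:main}
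Suppose that $p=5$, and let $S$ be a log del Pezzo surface of rank one over $k$.
\begin{enumerate}
\item $S$ fails to be log liftable over $W(k)$ exactly when $\Dyn(S)$ is one of
\begin{gather*}
2[3,2]+[3]+[2]+[2^4],\qquad [4,2]+[3,2^5]+[3,2]+[2],\\
[2,4]+[2,3,2^2]+[3]+[2^4],\qquad [2,3,2^2]+[3,2^5],
\end{gather*}
or is $2[2^4]+(\dagger)$ with $(\dagger)$ in Table \ref{tab}.
\item For each $n\geq0$, the isomorphism classes of surfaces of type $2[2^4]+[2^n]+[2+n;[2],[3],[5]]$ are in bijection with the closed points of $\PP^1_k\setminus\{0,1,\infty\}$. Every other type in \textup{(1)} is realized by exactly one surface.
\item The types in \textup{(1)} which occur on a log del Pezzo surface of rank one over $\C$ are $2[2^4]+[3]$, $2[2^4]+[2,4]$ and $[2,3,2^2]+[3,2^5]$.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\small
\[
\begin{array}{lll}
[3],\quad [2,4],\quad [2]+[3]+[5] & [2^n]+[2+n;[2],[3],[5]] &\\
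{}[2^n,3]+[3,2+n,5] & [2^n,4]+[2,2+n,5] &\\
{}[2^n,6]+[2,2+n,3] &&\\ \hline
[4]+[2;[2],[3],[5]] & [3,2^{m-1},3]+[2+m;[2],[3],[5]] &\\
{}[4+l]+[2;[2],[2^l],[5]] & [2+l,2^{m-1},4]+[2+m;[2],[2^l],[5]] & l\leq2\\
{}[2,5]+[2;[2],[3],[5]] & [2,3,2^{m-1},4]+[2+m;[2],[3],[5]] &\\
{}[6+l]+[2;[2],[3],[2^l]] & [2+l,2^{m-1},6]+[2+m;[2],[3],[2^l]] & l\leq4\\
{}[2^l,7]+[2;[2],[3],[2+l]] & [2^l,3,2^{m-1},6]+[2+m;[2],[3],[2+l]] & l\leq3\\
{}[3,7]+[2;[2],[3],[3,2]] & [3,3,2^{m-1},6]+[2+m;[2],[3],[3,2]] &\\
{}[2,8]+[2;[2],[3],[2,3]] & [2,4,2^{m-1},6]+[2+m;[2],[3],[2,3]] &
\end{array}
\]
\caption{The types $(\dagger)$ of \cite[Table 1]{Nag}; $n\geq0$ and $l,m\geq1$.}\label{tab}
\end{table}

The type $[2,3,2^2]+[3,2^5]$ is absent from parts (1) and (3) of \cite[Theorem 1.2]{Nag}, so those parts are false as printed. This is the only change. The missing surface appears in Example \ref{eg:sporadic}, and its non-liftability needs only Proposition \ref{prop:NL}. We have not found the omission noted elsewhere.

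Nagaoka's second theorem was deduced from the list. It remains true, and our method gives a short proof.

\begin{thm}[{\cite[Theorem 1.3]{Nag}}]\label{thm:main2}
Let $S$ be a log del Pezzo surface of rank one in characteristic $p>0$.
\begin{enumerate}
\item If $S$ is log liftable over $W(k)$, then $\Dyn(S)$ occurs on a log del Pezzo surface of rank one over $\C$.
\item If $p=5$ and $\Dyn(S)$ occurs on such a complex surface, then $H^1(S,\sO_S(-A))=0$ for all ample $\Z$-Weil divisors $A$.
\end{enumerate}
\end{thm}

Both theorems rest on the following criterion. Here $T$ is an explicit blow-up of $\PP^2_k$ at nine points, the minimal resolution of the surface of type $2[2^4]+[3]$.

\begin{thm}\label{thm:criterion}
Let $S$ be a log del Pezzo surface of any rank in characteristic $p\geq5$, with minimal resolution $X$ and reduced exceptional divisor $D$. The following are equivalent.
\begin{enumerate}
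\item $S$ is not log liftable over $W(k)$.
\item $H^2(X,T_X(-\log D))\neq0$.
\item $p=5$ and there is a birational morphism $X\to T$.
\end{enumerate}
\end{thm}

In particular we recover the liftability results of \cite{Lac,ABL} for $p>5$. Dualizing the obstruction space to logarithmic $1$-forms is a familiar device \cite{HP,Kaw2}. The new step is to pass to a smallest model carrying such a form, where the form has a pole along every exceptional curve. One step of the hunt of \cite{KM} and a Chern class computation then determine this model. Tigers and the classifications of Du Val del Pezzo surfaces and of extremal elliptic surfaces are not used. From \cite{Nag} we keep two ideas: the obstruction $\sqrt5\notin W(k)$, and the use of the Bogomolov bound over $\C$.

Section \ref{sec:pre} collects standard facts and defines $T$. Section \ref{sec:eg} constructs the surfaces of Theorem \ref{thm:main} and shows that they do not lift. Section \ref{sec:res} proves Theorem \ref{thm:criterion}. Section \ref{sec:blowup} finds the surfaces of rank one lying over $T$, and Section \ref{sec:main} concludes.

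\begin{notation}
Unless stated otherwise, $p\geq5$. A \emph{log del Pezzo surface} is a projective klt surface with ample anti-canonical divisor, and its \emph{rank} is its Picard number. For a projective klt surface $S$ we write:
\begin{itemize}
\item $\sigma\colon X\to S$ for the minimal resolution and $D$ for its reduced exceptional divisor;
\item $\sigma^*K_S=K_X+\Delta$ and $P=-(K_X+\Delta)$;
\item $e(\Gamma)\in[0,1)$ for the \emph{coefficient} of a curve $\Gamma$ in $\Delta$.
\end{itemize}
A curve and its birational transforms share one name.
\end{notation}

\section{Preliminaries}\label{sec:pre}

\subsection{Dynkin types and coefficients}

The Dynkin type $\Dyn(S)$ is the weighted dual graph of $D$. We write $[b_1,\dots,b_j]$ for a chain of rational curves of self-intersections $-b_i$, and $2^j$ for $j$ entries equal to $2$. The fork $[b;B_1,B_2,B_3]$ is a $(-b)$-curve meeting the first curves of three chains $B_i$. The \emph{determinant} of a configuration is the absolute value of that of its intersection matrix.

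The graphs of klt points are the chains, and the forks whose branches have determinants $d_i$ with $\sum1/d_i>1$, all weights being at least $2$ \cite[\S3]{Kol}. For a $(-b)$-curve $\Gamma\subset D$, adjunction reads
\begin{equation}\label{eq:adj}
b\,e(\Gamma)=b-2+\sum_{\Gamma'\text{ adjacent to }\Gamma}e(\Gamma').
\end{equation}
Solving these equations gives the following elementary list.

\begin{lem}[{\cite[Proposition 10.1]{KM}}]\label{lem:small}
A klt point whose largest coefficient $e$ satisfies $0<e<3/5$ has one of the following types.
\begin{enumerate}
\item $[3,2^j]$ with $j\geq0$; the coefficients are $\frac{j+1}{2j+3},\frac{j}{2j+3},\dots,\frac1{2j+3}$.
\item $[4]$, $[3,2^j,3]$ or $[2;[2],[2],[2^j,3]]$ with $j\geq0$; here $e=\frac12$.
\item $[2,4]$ with $e=\frac47$, or $[2,3,2^j]$ with $1\leq j\leq4$ and $e=\frac{2j+2}{3j+5}$.
\end{enumerate}
\end{lem}

We freely use the minimal model program for klt surfaces \cite{Tan} and the rationality of log del Pezzo surfaces \cite{Tan2}. If $S$ is log del Pezzo, then $P$ is nef and big, and it vanishes only on the components of $D$. Hence every negative curve outside $D$ is a $(-1)$-curve.

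\begin{lem}\label{lem:down}
Let $S$ be log del Pezzo and $f\colon X\to V$ a birational morphism onto a smooth surface. Then $-K_V$ is big. Moreover, every snc configuration $D'\subset V$ of rational curves of self-intersection at most $-2$ is klt.
\end{lem}

\begin{proof}
We have $-K_V=f_*P+f_*\Delta$ with $f_*P$ nef and big. The components of $D'$ are $K_V$-non-negative, so they are orthogonal to the positive part of the Zariski decomposition of $-K_V$. Thus $D'$ is negative definite. By the negativity lemma, its coefficients are at most those in $f_*\Delta$.
\end{proof}

\begin{lem}\label{lem:lattice}
Let $S$ and $S'$ be log del Pezzo surfaces, possibly over different fields. An isometry $\Pic X\cong\Pic X'$ which matches the canonical classes and the components of $D$ and $D'$ also matches the $(-1)$-curves.
\end{lem}

\begin{proof}
A class $E$ with $E^2=K_X\cdot E=-1$ and $P\cdot E>0$ is effective by Riemann--Roch. We claim that it is a $(-1)$-curve if and only if it is non-negative on the components of $D$ and on the $(-1)$-curves of smaller $P$-degree. The lemma then follows by induction on the $P$-degree.

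Necessity is clear. Conversely, a component $E_0$ of $E$ with $E\cdot E_0<0$ must be a $(-1)$-curve with $P\cdot E_0=P\cdot E$. Then $N=E-E_0$ is supported on $D$ and $-1=(E-N)^2\leq-1+N^2$, so $N=0$.
\end{proof}

\subsection{Log liftability}

We call $S$ \emph{log liftable} over $W(k)$ if $X$ and the components of $D$ lift to a smooth projective $W(k)$-scheme and a relative snc divisor on it. Using another log resolution gives the same notion \cite[Lemma 2.6]{KN}. If $H^2(X,T_X(-\log D))$ and $H^2(X,\sO_X)$ vanish, then $S$ is log liftable \cite[Theorem 2.3]{KN}.

\subsection{The surfaces $U$ and $T$}\label{subsec:U}

In this subsection the characteristic is $0$ or $5$. We use the plane model of \cite[\S5.1]{ABL}. Put $\tau[x:y:z]=[-y:x:z]$, $a_1=[-1:1:1]$ and $a_{i+1}=\tau(a_i)$. Let $U$ be obtained from $\PP^2$ by blowing up $a_1,\dots,a_4$ and then, at each $a_i$, the direction of the line $a_ia_{i+1}$. The automorphism $\tau$ lifts to $U$, and a prime denotes the image under $\tau$.

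Let $\Theta_1$ and $\Theta_4$ be the $(-2)$-curves over $a_1$ and $a_3$. Let $\Theta_2$, $\Theta_3$ and $L$ be the lines $a_1a_4$, $a_2a_3$ and $a_1a_3$. Then $\Theta=\sum\Theta_i$ and $\Theta'$ are disjoint chains $[2^4]$, both reversed by $\tau^2$, and $L$ is a $(-1)$-curve joining $\Theta_1$ to $\Theta_4$. Number the exceptional $(-1)$-curves $F_1,\dots,F_4$ so that $F_i$ joins $\Theta_i$ to $\Theta'_{2i}$, with indices modulo $5$.

Put $\deg R=-K_U\cdot R$. This is positive for every curve not in $\Theta+\Theta'$. Since $K_U$ and the two chains span $\Pic U\otimes\mathbb Q$, we have
\begin{equation}\label{eq:form}
R_1\cdot R_2=\deg R_1\deg R_2-\sum_{i,j}\gamma_{ij}\bigl((R_1\cdot\Theta_i)(R_2\cdot\Theta_j)+(R_1\cdot\Theta'_i)(R_2\cdot\Theta'_j)\bigr),
\end{equation}
where $\gamma_{ij}=\gamma_{ji}=i(5-j)/5$ for $i\leq j$.

The pencil $|-K_U|$ consists of $L+\Theta$, $L'+\Theta'$ and the irreducible cubics
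\[
(y^2-z^2)(x+y)+t(x^2-z^2)(y-x)=0,\qquad t\neq0.
\]
Such a cubic has the form $g_3(x,y)=z^2g_1(x,y)$ with $g_3$ and $g_1$ coprime. So its singular points are the points $[1:y:0]$ where $y$ is a multiple root of $y^3+y^2+ty-t$. Eliminating $t$ gives
\begin{equation}\label{eq:gold}
(2y-1)^2=5.
\end{equation}
The root is triple only in characteristic $5$. Thus there are two singular irreducible members in characteristic $0$, both nodal, and one in characteristic $5$, which is cuspidal. Let $C$ be such a member. We define $T\to U$ to be the blow-up of its singular point, with exceptional curve $G_1$. On $T$ we have $C^2=-3$ and $-K_T\sim C+G_1$.

The only $(-1)$-curves on $U$ are $L$, $L'$ and the $F_i$. Indeed, a $(-1)$-curve $R\neq L,L'$ meets each chain at most once. By \eqref{eq:form} it meets an end of one chain, say $\Theta_1$, and an inner curve of the other. Then \eqref{eq:form} gives $R\cdot F_1<0$.

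In characteristic $5$, the conic $Q=\{y^2+2xy+z^2=0\}$ passes through the cusp $[1:3:0]$ and through $q_0=\Theta_2\cap\Theta_3$. On $T$ it is a $(-1)$-curve which meets $C+\Theta+\Theta'$ only at $q_0$, transversally to both branches. The equations of $Q$ and $Q'$ differ by $(y+2x)^2$, so on $T$ these curves meet with multiplicity three at a point of $G_1$. Comparing multiplicities gives
\begin{equation}\label{eq:3K}
-3K_T\sim C+Q+\Theta_1+2\Theta_2+2\Theta_3+\Theta_4.
\end{equation}
We also put $q_1=\Theta_2\cap F_2$ and $q_2=\Theta_1\cap\Theta_2$.

\section{Non-log liftable surfaces in characteristic five}\label{sec:eg}

In the two examples $p=5$. We describe $X$, and $S$ is obtained by contracting the curves of self-intersection at most $-2$.

\begin{eg}[{cf.\ \cite[Lemma 6.3]{Nag}}]\label{eg:cusp}
Let $T_3\to T_2\to T\to U$ be the three blow-ups giving the minimal log resolution of the cusp, with exceptional curves $G_1,G_2,G_3$ in order of appearance. Then
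\[
-K_{T_2}\sim C+G_1+G_2,\qquad -K_{T_3}\sim C+G_1+G_2+2G_3.
\]
On $T_3$, the curve $G_3$ meets the disjoint curves $G_2,G_1,C$, of weights $2,3,5$. The choices $X=T,T_2,T_3$ give $2[2^4]+(\dagger)$ with $(\dagger)=[3]$, $[2,4]$, $[2]+[3]+[5]$.

Next blow up a point $y\in G_3$. Then, any number of times, blow up a node of the total transform of $C$ lying on the newest exceptional curve. The anti-canonical divisor above stays effective, with support the whole total transform of $C$. So $S$ is log del Pezzo of rank one as soon as its graph is klt. Let $n+1$ be the number of centers on $G_3$.

If $y\notin C\cup G_1\cup G_2$, all these centers must lie on $G_3$, since $G_3$ cannot acquire a fourth branch. This gives $[2^n]+[2+n;[2],[3],[5]]$.

Otherwise $y$ lies on the curve of weight $b$, where $\{b,b',b''\}=\{2,3,5\}$. If all centers lie on $G_3$, we get $[2^n,b+1]+[b',2+n,b'']$. If not, $G_3$ acquires a third branch $B$, which can be any chain and which determines the remaining blow-ups. Let $[B,1,v_s,\dots,v_1]$ be the completion of $B$ to a fiber of a $\PP^1$-fibration. Then $(\dagger)$ is the sum of $[2+n;[b'],[b''],B]$ and
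\[
[v_s,\dots,v_2,v_1+b]\ \ (n=0),\qquad [v_s,\dots,v_2,v_1+1,2^{n-1},b+1]\ \ (n\geq1).
\]
The fork is klt exactly when $\det B\leq b$. The fibers that occur are of the forms $[2^l,1,l+1]$, $[l+2,1,2^{l+1}]$, $[3,2,1,3,2]$ and $[2,3,1,2,3]$. We obtain each entry of Table \ref{tab} exactly once.
\end{eg}

\begin{eg}\label{eg:sporadic}
The following blow-ups of $T$ give klt surfaces of rank one. Here $E_{q_0}$ is the exceptional curve over $q_0$, and $E$ is the last exceptional curve. Since $P\cdot E>0$, all four surfaces are log del Pezzo.
\[
\begin{array}{l|l|c}
\text{centers}&\Dyn(S)&P\cdot E\\ \hline
q_0&2[3,2]+[3]+[2]+[2^4]&1/5\\
q_0,\ E_{q_0}\cap\Theta_2&[2,4]+[2,3,2^2]+[3]+[2^4]&5/77\\
q_1&[2,3,2^2]+[3,2^5]&10/143\\
q_1,\ q_0&[4,2]+[3,2^5]+[3,2]+[2]&1/35
\end{array}
\]
The third row is the surface missing from \cite{Nag}. Its two chains are $\Theta$ and $C+F_2+\Theta'_4+\dots+\Theta'_1$, and $P\cdot E=1-\frac6{11}-\frac5{13}$.
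\end{eg}

\begin{prop}\label{prop:NL}
Let $S$ be a log del Pezzo surface in characteristic $5$ with a birational morphism $X\to T$. Then $S$ is not log liftable over $W(k)$.
\end{prop}

\begin{proof}
Suppose that $(X,D)$ lifts. The normal bundle of a $(-1)$-curve has no cohomology, so the curve extends uniquely over $W(k)$, and the extension blows down to a section of a smooth projective family. Hence the lift $\mathcal X$ is obtained from $\PP^2_{W(k)}$ by blowing up sections which lift the centers of $X\to T\to\PP^2_k$.

The curves $C,\Theta_i,\Theta_i'$ lie in $D$, so they lift. As $\Pic\mathcal X\cong\Pic X$, the lifts have the same degrees and the same multiplicities along the centers. After a projective transformation, the first four sections are $a_1,\dots,a_4$. The lifted lines then force the next four sections to be the directions used in \S\ref{subsec:U}. Over the fraction field $K$ of $W(k)$, the lift of $C$ is therefore a geometrically irreducible member of $|-K_U|$ with a $K$-rational singular point. By \eqref{eq:gold}, $5$ is a square in $K$. But $5$ has valuation one.
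\end{proof}

\begin{lem}\label{lem:recog}
In characteristic $0$ or $5$, let $S$ be a log del Pezzo surface of rank one of type
\[
2[2^4]+[3],\quad 2[2^4]+[2,4],\quad 2[2^4]+[2;[2],[3],[5]]\quad\text{or}\quad[2,3,2^2]+[3,2^5].
\]
Then there is a birational morphism $X\to T$ for some choice of $C$. The third type does not occur in characteristic $0$.
\end{lem}

\begin{proof}
We have $K_S^2=1/3$, $1/7$, $1/29$, $1/143$ respectively. In each case the denominator is the determinant of the non-Du Val part of $D$. So this part and $K_X$ span a unimodular sublattice of $\Pic X$.

In the last case this sublattice is $\Pic X$. In the other cases its complement is a unimodular overlattice of $A_4\oplus A_4$. There are two of these, given by $(1,\pm2)\in(\Z/5)^2$, and reversing one chain exchanges them. Thus Lemma \ref{lem:lattice} applies to $S$ and a surface $S'$ of the same type from the examples.

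We can therefore copy on $X$ the sequence of contractions $X'\to\PP^2$. The last four centers are the vertices of a quadrilateral, so they are projectively equivalent to $a_1,\dots,a_4$. Hence $X\to\PP^2$ factors through $U$, and through the blow-up of the singular point of an irreducible anti-canonical curve $C$. For the third type, the next two centers show that $C$ is tangent to $G_1$. Then $C$ is cuspidal, and the characteristic is $5$.
\end{proof}

\section{Residues of twisted forms}\label{sec:res}

For an snc divisor $D$ on a smooth projective surface $V$, a \emph{twisted form} is a global section of $\Omega^1_V(\log D)\otimes\sO_V(K_V)$. The space of twisted forms is Serre dual to $H^2(V,T_V(-\log D))$. The residue along a component $\Gamma$ of $D$ is a section of $\sO_\Gamma(K_V)$, which is non-zero exactly when the form has a pole along $\Gamma$.

\begin{lem}\label{lem:fib}
If $V$ has a $\PP^1$-fibration whose fiber $F$ satisfies $D\cdot F\leq3$, then every twisted form is zero.
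\end{lem}

\begin{proof}
A general $F$ is transversal to $D$, since $p>3$. On $F$ our bundle is an extension of $\sO(D\cdot F-4)$ by $\sO(-2)$, so it has no sections.
\end{proof}

A \emph{twig} of $D$ is a subchain $\Gamma_1,\dots,\Gamma_j$ such that, for $i<j$, all neighbors of $\Gamma_i$ in $D$ belong to the subchain.

\begin{lem}\label{lem:res}
Suppose that $D$ is a forest of rational curves. Let $\mathcal L$ be a line bundle and $\omega$ a section of $\Omega_V^1(\log D)\otimes\mathcal L$.
\begin{enumerate}
\item Let $\Gamma\subset D$ satisfy $\mathcal L\cdot\Gamma=0$, and trivialize $\mathcal L|_\Gamma$. Let $r_\Gamma\in k$ be the residue along $\Gamma$. For a neighbor $\Gamma'$, let $r_{\Gamma'}$ be the value at $\Gamma\cap\Gamma'$ of the residue along $\Gamma'$. Then $\Gamma^2r_\Gamma+\sum r_{\Gamma'}=0$.
\item If $\mathcal L$ is trivial on a connected component of $D$ containing a pole of $\omega$, then $p$ divides the determinant of this component.
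\item If a twisted form has poles along all curves of a twig $[2^j]$, then $j<p$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a rational function $h$ with divisor $\Gamma-H_1+H_2$, where the $H_i$ are general very ample curves. Then $\omega|_\Gamma-r_\Gamma(dh/h)|_\Gamma$ is a rational $1$-form on $\Gamma$, and the residue theorem gives (1). In (2), the residues form a non-zero vector in the kernel of the intersection matrix over $k$. In (3), they are $r,2r,\dots,jr$ for some $r$.
\end{proof}

\begin{lem}\label{lem:double}
Let $\omega$ be a rational section of $\Omega^1_V\otimes\sO_V(K_V)$. Suppose that in a punctured neighborhood of a point $q$ it has only logarithmic poles, along a curve with formal equation $v^2=u^n$, where $n\geq2$ and $p\nmid n$. Then $\omega$ has no pole along the exceptional curve of the blow-up of $q$.
\end{lem}

\begin{proof}
Put $h=v^2-u^n$ and $\omega=h^{-1}\eta\otimes(du\wedge dv)$. Then $\eta$ is regular and $h$ divides $\eta\wedge dh$. The form $\eta_0=2u\,dv-nv\,du$ satisfies $\eta_0\wedge dh=-2nh\,du\wedge dv$. Since the partial derivatives of $h$ are coprime, $\eta$ is a combination of $\eta_0$ and $dh$, so it vanishes at $q$. Now both $\eta$ and $du\wedge dv$ vanish along the exceptional curve, while $h$ has order two there.
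\end{proof}

\begin{prop}\label{prop:key}
Let $S$ be a log del Pezzo surface such that $(X,D)$ has a non-zero twisted form. Then $p=5$ and there is a birational morphism $X\to T$. Moreover, $(T,C+\Theta+\Theta')$ has a twisted form $\omega_T$ with poles along all nine curves and with zero scheme of length one.
\end{prop}

\begin{proof}
Consider all diagrams $X\to V\to Z$ of birational morphisms such that $Z$ is projective and klt, $K_Z$ is not pseudo-effective, $V$ is the minimal resolution of $Z$, and $V$ with its exceptional divisor has a non-zero twisted form. Choose one with $\rho(V)$ minimal. From now on $\sigma,D,\Delta$ refer to $V\to Z$.

\medskip\noindent\textbf{Step 1}: \emph{$Z$ is log del Pezzo of rank one, and every non-zero twisted form has a pole along every component of $D$.}

Let $\omega$ be a non-zero twisted form, and let $V\to Z'$ contract its polar curves. Then $Z'$ is klt and $K_{Z'}$ is not pseudo-effective, so $Z'$ has a $K_{Z'}$-negative extremal contraction. By Lemma \ref{lem:fib}, its target is not a curve.

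Suppose that the target is a surface $Z''$. Since $K_V$ is not nef over $Z''$, the minimal resolution of $Z''$ is a proper blow-down of $V$. On it $\omega$ is again a twisted form, because this can be checked in codimension one. This contradicts minimality. Hence $\rho(Z')=1$ and $Z'=Z$. Note that $D\neq0$, since $H^0(\Omega^1_{\PP^2}(-3))=0$.

\medskip\noindent\textbf{Step 2}: \emph{All coefficients of $\Delta$ are less than $1/2$.}

Fix $\omega$. Let $A\subset D$ have the largest coefficient $e$, and suppose that $e\geq1/2$. As in the hunt of \cite[\S8]{KM}, we extract $A$ from $Z$ and contract the other extremal ray, on which $K+eA$ is negative. A fibration would have $eA\cdot F<2$, so $D\cdot F\leq3$, contrary to Lemma \ref{lem:fib}. Hence a curve $\Sigma$ is contracted to a point $q$ of a log del Pezzo surface $Z_1$ of rank one.

The curves of $V$ over $q$ are $\Sigma$ and some components of $D$. Let $e_1$ denote coefficients with respect to the pair $(Z_1,eA)$. The negativity lemma gives $e_1(\Gamma)<e(\Gamma)\leq e$ for all these curves. In particular $e_1(\Sigma)<0$.

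Let $V_1$ be the minimal resolution of $Z_1$. We have $K_{V_1}\cdot A\leq K_{Z_1}\cdot A<0$. So the image of $D$ on $V_1$ is not snc over $q$, for otherwise the residue of $\omega$ would be a non-zero section of $\sO_A(K_{V_1})$.

Suppose that $Z_1$ is singular at $q$. Let $\Gamma_j\subset V_1$ be the curves over $q$, let $\Lambda$ be the fundamental cycle, and let $c_j(t)$ be the coefficient of $\Gamma_j$ for $(Z_1,tA)$. The affine function $c_j(t)-t$ is non-negative at $0$ and negative at $e$, so $c_j(1)<1$. From $(K_{V_1}+\Lambda)\cdot\Lambda=-2$ we get
\[
A\cdot\Lambda=2+\Bigl(\Lambda-\sum c_j(1)\Gamma_j\Bigr)\cdot\Lambda<2.
\]
Then the image of $D$ is snc, a contradiction.

Thus $Z_1$ is smooth at $q$, and $A$ is singular there. The first blow-up gives $e\mult_qA-1<e$, so $q$ is a double point $v^2=u^n$ of $A$. Put $g=\lfloor n/2\rfloor$. The exceptional curves $E_1,\dots,E_g$ of the blow-ups resolving $A$ lie on $V$ and have $e_1(E_i)=i(2e-1)\geq0$. So they differ from $\Sigma$, and they are poles of $\omega$ by Step 1. Lemma \ref{lem:double} gives $p\mid n$, and hence $g\geq2$.

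After these blow-ups $A\cdot E_g=2$. Since $D$ is an snc forest, a point of $A\cap E_g$ is blown up on the way to $V$. This point is a node or an ordinary tacnode of the polar curve. By Lemma \ref{lem:double} the new exceptional curve is not a pole, so it is $\Sigma$. There are no further blow-ups, as $D$ contains no $(-1)$-curve. Hence $E_1,\dots,E_g$ is a twig $[2^g]$ attached to $A$, and
\[
e_1(\Sigma)=g(2e-1)+e-1<0,\qquad\text{so}\qquad e<\frac{g+1}{2g+1}\leq\frac35.
\]
By Lemma \ref{lem:small}, $A$ is the $(-3)$-curve of a chain $[2,3,2^g]$, and $e=\frac{2g+2}{3g+5}$. The inequality now forces $g=2$, so $n=p=5$.

The $(-1)$-curve $\Sigma$ meets only $A$ and $E_2$ in $D$, once each. On $Z$ this gives $K_Z\cdot\Sigma=-1/11$ and $\Sigma^2=13/11$. Since $\rho(Z)=1$,
\[
K_V^2+K_V\cdot\Delta=K_Z^2=\frac{(K_Z\cdot\Sigma)^2}{\Sigma^2}=\frac1{143}.
\]
So some coefficient of $\Delta$ has denominator divisible by $13$. By Lemma \ref{lem:small}, $D$ has a connected component $[3,2^j]$ with $13\mid2j+3$. Then $j\geq5$, contrary to Lemma \ref{lem:res} (3).

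\medskip
By Step 2 and Lemmas \ref{lem:small} and \ref{lem:res}, $D$ consists of $a$ chains $[2^{p-1}]$ and $m$ chains $[3,2^{l_i-1}]$, for some $a,m\geq0$ and $l_i\geq1$.

\medskip\noindent\textbf{Step 3}: \emph{The zeros of $\omega$ are isolated.}

Let $B$ be the divisorial part of the zero scheme. It has no component in $D$, and $\omega$ comes from a section $\omega_0$ of $\Omega_V^1(\log D)\otimes\sO_V(K_V-B)$. The residues of $\omega_0$ are non-zero, so
\[
0\leq B\cdot\Gamma\leq K_V\cdot\Gamma\qquad\text{for all }\Gamma\subset D.
\]
Some $\Gamma$ has $B\cdot\Gamma=0$. Otherwise $D$ would consist of disjoint $(-3)$-curves on which $K_V-B$ is trivial, contrary to Lemma \ref{lem:res} (2).

If $h^0(B)\geq2$, a non-zero section of $\sO_V(B)$ vanishes on this $\Gamma$, and its product with $\omega_0$ contradicts Step 1. Hence $h^0(B)=1$, and $B^2\leq K_V\cdot B$ by Riemann--Roch. The displayed inequalities give $\sigma^*\sigma_*B\leq B+\Delta$, so
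\[
(\sigma_*B)^2\leq B^2+\Delta\cdot B\leq K_Z\cdot\sigma_*B.
\]
On a log del Pezzo surface of rank one this forces $B=0$.

\medskip\noindent\textbf{Step 4}: \emph{$p=5$ and $\Dyn(Z)=2[2^4]+[3]$.}

The divisor $D$ has $N=(p-1)a+\sum l_i=9-K_V^2$ components, and $K_V\cdot D=m$. We have $c_2(\Omega^1_V(\log D))=(N+3)-(N+a+m)$. So the zero scheme of $\omega$ has length
\begin{equation}\label{eq:c2}
3-a-m+K_V\cdot(2K_V+D)=3-a+2K_V^2\geq0.
\end{equation}

Suppose that $K_V^2<0$. Then $K_V^2=-1$ and $a\leq1$. The class $K_V$ and the components of $D$ span a sublattice of finite index in the unimodular lattice $\Pic V$. Its determinant $d=K_Z^2\det D$ is therefore a square. If $s_j$ are the elementary symmetric functions of the $l_i$, then
\[
d=p^a\Bigl(-1+\sum\frac{l_i}{2l_i+1}\Bigr)\prod(2l_i+1)\equiv p^a(-1-s_1+4s_3)\pmod 8.
\]
Here $s_1=10-(p-1)a$ is even. So an even number of the $l_i$ are odd, and $s_3$ is even. Thus $d$ is congruent to $-11$ or to $p(p-12)$. Both are $5$ modulo $8$, which is not a square.

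Hence $K_V^2\geq0$, and $h^0(-K_V)\geq1+K_V^2$. Every anti-canonical section vanishes along the chains $[3,2^{l_i-1}]$. So multiplication by $\omega$ embeds $H^0(-K_V)$ in $H^0(\Omega_V^1(\log D_0))$, where $D_0$ is the union of the chains $[2^{p-1}]$.

A form in the latter space is determined by its residues, as $V$ is rational. By the residue theorem on general curves, these residues give a linear relation among the components of $D_0$ in $\Pic V\otimes k$. Let $t$ be the dimension of the space of such relations. Then $p^t$ divides the index of the lattice spanned by $D_0$ in its saturation, so $p^{2t}$ divides $\det D_0=p^a$. Therefore
\[
2(1+K_V^2)\leq a\leq\frac{9-K_V^2}{p-1}.
\]
This gives $K_V^2=0$, $a=2$ and $p=5$, and the ninth curve of $D$ is a $[3]$.

\medskip
Lemma \ref{lem:recog} now gives $V\cong T$, and the length in \eqref{eq:c2} is one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
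Since $X$ is rational, (1) implies (2) by \cite[Theorem 2.3]{KN}. The other two implications are Propositions \ref{prop:key} and \ref{prop:NL}.
\end{proof}

In particular $\omega_T$ exists when $p=5$. Under a blow-up, a logarithmic $1$-form acquires at most a simple pole along the exceptional curve, while a $2$-form acquires a zero. So on every blow-up of $T$ the poles of $\omega_T$ are just the original nine curves.

\section{Surfaces of rank one over $T$}\label{sec:blowup}

\begin{prop}\label{prop:list}
Let $S$ be a log del Pezzo surface of rank one in characteristic $5$ with a birational morphism $X\to T$. Then $S$ is one of the surfaces in Examples \ref{eg:cusp} and \ref{eg:sporadic}.
\end{prop}

\begin{proof}
Let $f\colon X\to U$ be the composite. Call $C$, the $\Theta_i$, the $\Theta'_i$ and the $f$-exceptional curves \emph{old}, and call the remaining components of $D$ \emph{extra}. Since $\rho(S)=1$,
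\begin{equation}\label{eq:rank}
\#\{f\text{-exceptional }(-1)\text{-curves}\}=\#\{\text{extra curves}\}+1.
\end{equation}
No smooth point of $C+G_1\subset T$ is a center of $f$. Indeed, blowing it up would give an anti-canonical divisor with negative semi-definite support, contrary to Lemma \ref{lem:down}.

Put $c=e(C)\geq1/3$, $\theta_i=e(\Theta_i)$ and $\theta'_i=e(\Theta'_i)$. We intersect the nef and big divisor $f_*P$ with $-K_U$, $\Theta_i$, $L$ and $F_i$. With $\theta_0=\theta_5=0$, this gives
\begin{gather}
c+\sum_{R\text{ extra}}e(R)\deg R<1,\label{eq:deg}\\
\theta_{i-1}+\theta_{i+1}\leq2\theta_i,\qquad
\theta_1+\theta_4\leq1-c+e(L),\qquad
\theta_i+\theta'_{2i}\leq1-c+e(F_i).\label{eq:nef}
\end{gather}
The last two inequalities are strict when $L$, respectively $F_i$, is not in $D$. The same bounds hold after applying $\tau$.

Every extra curve $R$ is a $(-2)$-curve. Otherwise $e(R)\geq1/3$, so $\deg R=1$ by \eqref{eq:deg}. Then $R$ meets $C$ on $X$, so $c,e(R)\geq1/2$ by \eqref{eq:adj}, contrary to \eqref{eq:deg}.

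Put $M=P+\sum_{R\text{ extra}}e(R)R$. For a center $q$ of $f$, possibly infinitely near, let $E_q$ be its exceptional curve and $E_q^*$ the total transform on $X$. Put $\mu_q=M\cdot E_q^*$, so that $\mu_q\geq\sum e(R)\mult_qR\geq0$. Intersecting $K_X+\Delta+P=0$ with $E_q^*$ gives
\begin{equation}\label{eq:rec}
0\leq e(E_q)=\mu_q-1+\sum_{\Gamma\text{ old}}e(\Gamma)\mult_q\Gamma.
\end{equation}
Intersecting $K_X=f^*K_U+\sum E_q^*$ with $M$ gives
\begin{equation}\label{eq:sum}
\sum_q\mu_q=1-c-P^2<1-c.
\end{equation}
These two relations leave very few choices for the centers.

\medskip\noindent\textbf{Case 1}: \emph{$C\cap G_1$ is a center.}

Then $C^2\leq-5$ on $X$, or $C^2=-4$ and $C$ is adjacent to $G_1$. An extra curve $R$ adjacent to $C$ would give $c\geq2/3$ and $e(R)\geq1/3$ by \eqref{eq:adj}, contrary to \eqref{eq:deg}. So $L,L'\not\subset D$. By \eqref{eq:nef},
\[
\theta_i+\theta_{i+1}\leq2(\theta_1+\theta_4)<2-2c,
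\]
and likewise for $\Theta'$. By \eqref{eq:rec}, the first two centers over the cusp contribute at least $2-3c$ to \eqref{eq:sum}. Every other center thus has $\mu_q<2c-1$. Now \eqref{eq:rec} shows that there is no center on $U\setminus C$.

A smooth point of $C+G_1+G_2\subset T_2$ is excluded in the same way as a smooth point of $C+G_1\subset T$. So either $X=T_2$, or $X$ is obtained from $T_3$ by blow-ups over $G_3$.

In the latter case, each of these centers lies on $G_3$ or is a node of the total transform of $C$. Suppose not, and let $q$ be an earliest exception. Blow up on $T_3$ only $q$ and the centers it lies over, and remove $E_q$ from the total transform of $C$. What remains is a tree with weights at least $2$. In it $G_3$ has either four branches, or three branches of determinants $b'$, $b''$ and at least $2b+1$, where $\{b,b',b''\}=\{2,3,5\}$. Indeed, the third branch has determinant $b$ before the last blow-up, which adds at least $b+1$. Such a tree is not klt, contrary to Lemma \ref{lem:down}.

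It follows that $-K_X$ has an effective member whose support is the whole total transform of $C$. An extra curve would meet it, which a $(-2)$-curve cannot do. By \eqref{eq:rank}, $f$ has a single exceptional $(-1)$-curve, and $S$ is as in Example \ref{eg:cusp}.

\medskip
In the remaining cases $X\to T$ is an isomorphism near $C\cup G_1$, and ``center'' means a center of $X\to T$. The cusp has $\mu=1-2c$. Hence
\begin{equation}\label{eq:G}
0<P\cdot G_1=1-2c-\sum_{R\text{ extra}}e(R)\,R\cdot G_1,\qquad \sum_q\mu_q<c.
\end{equation}
If $L\not\subset D$ and $q,q'$ are distinct centers not on $Q$, then
\begin{equation}\label{eq:two}
\theta_1+2\theta_2+\mu_q+\mu_{q'}<2.
\end{equation}
To see this, note that \eqref{eq:nef} gives $\theta_2\leq\theta_3+\theta_4$ and $\theta_1+\theta_4<1-c$. Intersecting the image of $P$ on $T$ with $Q$ gives $\theta_2+\theta_3\leq1+e(Q)$. Finally $\mu_q+\mu_{q'}<c-e(Q)$, because $Q$ carries a center if it lies in $D$. Adding these bounds proves \eqref{eq:two}.

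\medskip\noindent\textbf{Case 2}: \emph{Some extra curve $R$ meets $C$.}

Since $c<1/2$, the coefficients of the neighbors of $C$ add up to $3c-1<c$. Each is at least $c/2$, so $R$ is the only neighbor and $e(R)<c$. More generally, suppose that $\Gamma\subset D$ has a neighbor $\Gamma'$ with $e(\Gamma)<e(\Gamma')<1/2$. Then \eqref{eq:adj} shows that $\Gamma^2=-2$ and that $\Gamma$ has at most one other neighbor, of still smaller coefficient. So the connected component of $C$ is a chain $[3,2^j]$.

All coefficients in this chain are at least $1-2c$. By \eqref{eq:G}, its extra curves miss $G_1$. As $\deg R=R\cdot(C+2G_1)$, it follows that $R$ is the only extra curve in the chain and that $\deg R=1$. By the Hodge index theorem, a rational curve of degree one other than $C$ is a $(-1)$-curve on $U$. So $R$ is $L$, $L'$ or some $F_i$, and it carries exactly one center.

On $T$, the curve $R$ meets $C$ and two components of $\Theta+\Theta'$. The center must separate $R$ from one of these two. The other belongs to $[3,2^j]$, so it carries no center, and by induction neither does any curve of its chain $[2^4]$. Moreover $R$ meets that chain at an end. This rules out $L$ and $L'$. Up to a power of $\tau$, we have $R=F_2$ and the center is $q_1$.

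Thus $c=6/13$, $e(F_2)=5/13$ and $\theta'_i=i/13$. By \eqref{eq:nef},
\[
\theta_1\leq\tfrac5{13},\qquad\theta_2\leq\tfrac8{13},\qquad\theta_3\leq\tfrac6{13},\qquad\theta_4\leq\tfrac4{13}.
\]
We have $5/13\leq\mu_{q_1}<6/13$, so $e(E_{q_1})<1/13$, and every other center has $\mu_q<1/13$. By \eqref{eq:rec}, the old curves through such a center have total coefficient greater than $12/13$. After blowing up $q_1$, only $q_0$ and $q_2$ qualify. For $q_2$, the sum of \eqref{eq:rec} at $q_1$ and at $q_2$ contradicts \eqref{eq:two}. If $q_0$ is a center, then $e(E_{q_0})<2/13$, so $E_{q_0}$ carries no center. We obtain the last two rows of Example \ref{eg:sporadic}.

\medskip\noindent\textbf{Case 3}: \emph{No extra curve meets $C$.}

Then $c=1/3$, and $L,L',F_i$ are not in $D$. So $\theta_i,\theta'_i<2/3$ and $\sum\mu_q<1/3$. By \eqref{eq:rec} and induction, every center is the intersection of two old curves, and every old curve has coefficient less than $2/3$.

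Only one of the chains $\Theta,\Theta'$ carries centers. The two middle nodes cannot both be centers, since $Q$ and $Q'$ would then be tangent components of $D$. So, if both chains carry centers, we may assume that $q_2$ and some $\Theta'_j\cap\Theta'_{j+1}$ are centers. Then \eqref{eq:rec} gives
\[
\theta_1+\theta_2+\theta'_j+\theta'_{j+1}>5/3.
\]
For each $j$, two of these four curves are joined by some $F_i$, so their coefficients add up to less than $2/3$. Of the other two, one is joined by some $F_i$ to a neighbor of the other. Their coefficients $u,v$ thus satisfy $u+v/2<2/3$ and $v<2/3$, so $u+v<1$. This is a contradiction.

Since $\theta_1+\theta_4<2/3$, the curves $\Theta_1$ and $\Theta_4$ cannot both carry centers. So, up to a power of $\tau$, all centers lie over $q_0$ and $q_2$.

There is no center $q$ on $E_{q_2}$. If $q\in\Theta_2$, then \eqref{eq:rec} contradicts \eqref{eq:two}. If $q\in\Theta_1$, then \eqref{eq:rec} gives $2\theta_1+\theta_2>5/3$, whereas $2\theta_1+\theta_2\leq2(\theta_1+\theta_4)+\theta_2/3<14/9$.

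Nor are there three successively infinitely near centers $q_0,q,q'$. For \eqref{eq:rec} would give
\[
e(E_{q_0})<\tfrac13+\mu_{q_0},\qquad e(E_q)<\mu_{q_0}+\mu_q,\qquad e(E_{q'})<\mu_{q_0}+\mu_q+\mu_{q'}-\tfrac13<0.
\]

By \eqref{eq:3K}, $-3K_X$ now has an effective member whose support consists of $C$, $Q$, $\Theta$ and all exceptional curves over $q_0$. Suppose that $R\neq Q$ is an extra curve. As $K_X\cdot R=0$, it misses this support. It also misses $\Theta'$. Otherwise it would meet the polar divisor of $\omega_T$ exactly once, at a point where the residue is non-zero, contrary to Lemma \ref{lem:res} (1) with $\Gamma=R$.

So the only old curves that $R$ can meet are $G_1$ and $E_{q_2}$. From $K_X\cdot R=0$ we get $R\cdot G_1=R\cdot E_{q_2}=:\nu$, where $\nu=0$ if $q_2$ is not a center. By \eqref{eq:form},
\[
-2=R^2=4\nu^2-\tfrac{16}5\nu^2-2\nu^2=-\tfrac65\nu^2,
\]
which has no integer solution.

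Hence $Q$ is the only possible extra curve. By \eqref{eq:rank}, either $X=T$, or $q_0$ is a center and $X\to T$ has a single exceptional $(-1)$-curve. Up to $\tau^2$, the latter gives the first two rows of Example \ref{eg:sporadic}.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main2} \textup{(1)}]
The argument is the usual one. The geometric generic fiber of a lift of $X$ is rational, by semicontinuity and Castelnuovo's criterion. It has the same $K^2$ as $X$, hence the same Picard number. Contracting the lift of $D$ gives a projective klt surface of rank one and of the same type. Its anti-canonical divisor is ample, because $P$ has positive degree on a relatively ample divisor. Finally, descend to a finitely generated field and embed that field in $\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with (3). The three types occur over $\C$: take $T$ with $C$ nodal, its blow-up at a point of $C\cap G_1$, and its blow-up at $q_1$. The type $2[2^4]+[2;[2],[3],[5]]$ does not occur, by Lemma \ref{lem:recog}.

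For the other types we use the Bogomolov bound \cite[Corollary 9.2]{KM}. It says that a complex log del Pezzo surface of rank one satisfies $\sum(1-1/r_x)\leq3$, where $r_x$ is the order of the local fundamental group at $x$. This order is at least the determinant of the graph of $x$. Each remaining type has either five singular points with $\sum1/r_x<2$, or four with $\sum1/r_x<1$, and so violates the bound.

For (1), a non-log liftable $S$ is one of the surfaces of Examples \ref{eg:cusp} and \ref{eg:sporadic}, by Theorem \ref{thm:criterion} and Proposition \ref{prop:list}. Conversely, let $S$ have a listed type. If the type appears in (3), then $S$ is not log liftable by Lemma \ref{lem:recog} and Proposition \ref{prop:NL}. Otherwise it is not log liftable by (3) and Theorem \ref{thm:main2} (1).

For (2), the type determines the construction in the examples, apart from the point $y\in G_3\setminus(C\cup G_1\cup G_2)\cong\PP^1_k\setminus\{0,1,\infty\}$. Let $S_3$ be the surface with minimal resolution $T_3$. If we extract the central curve $G_3$ from $S$, the other extremal contraction is the morphism onto $S_3$ with center $y$. So an isomorphism between the surfaces given by $y$ and $y'$ induces an automorphism of $S_3$ which preserves $G_3$ and sends $y$ to $y'$. It fixes the three singular points on $G_3$, as their types differ. Hence $y=y'$.
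\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2} \textup{(2)}]
The vanishing holds on log liftable surfaces \cite[Proposition 3.4]{KN}. By Theorem \ref{thm:main}, we may therefore assume that $X$ is $T$, $T_2$, or the blow-up of $T$ at $q_1$. In each case $K_S^2=1/r$, where $r=3,7,143$ is the Cartier index of $K_S$. So $A$ is numerically a positive integer multiple of $-K_S$.

If $H^1(S,\sO_S(-A))\neq0$, then for some $i\geq1$ there is a non-zero map $\sO_S(5^iA)\to\Omega^1_S$ on the smooth locus \cite[Lemma 2.5]{Kaw}. Its wedge product with $\omega_T$ is a section of $\sO_S(2K_S-5^iA)$, and so vanishes. Hence $B-K_S-5^iA$ is linearly equivalent to an effective divisor, where $B$ is the zero divisor of $\omega_T$ on $S$. Numerically, $B$ is thus at least $-4K_S$.

If $X=T$, then $B=0$. Otherwise $X$ is the blow-up of a smooth point of the polar divisor $\{u=0\}$. In the chart $v=uw$,
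\[
\omega_T=\Bigl(\varphi\frac{du}u+\psi\,dv\Bigr)\otimes(du\wedge dv)=\bigl((\varphi+\psi v)\,du+\psi u^2dw\bigr)\otimes(du\wedge dw).
\]
At $q_1$ the function $\varphi$ is a unit, since the residue on $\Theta_2$ vanishes nowhere. So $B=0$ in that case too. At $C\cap G_1$ the ideal $(\varphi,\psi)$ has colength at most one, so $B\leq2G_2\equiv-2K_S$. In every case we have a contradiction.
\end{proof}

\end{document}
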